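# Stability of Singly Quantized Vortices in Radial Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The repulsive Gross–Pitaevskii equation in a radial planar trap has a branch of vortex solutions of degree one, parametrized by the chemical potential. We study their stability along the whole branch. In a disc with Dirichlet boundary condition, every one of these vortices is orbitally stable in the energy space. In any trap which is a nondecreasing convex function of $|x|^2$, every one is linearly stable. For the traps $|x|^s$ with $1<s<2$, there is an interval of chemical potentials on which the vortex is linearly unstable.

## 1. Introduction

We study the Gross–Pitaevskii equation with repulsive interaction,

$$
i\partial_t\psi=-\Delta\psi+V(|x|)\psi+|\psi|^2\psi, \tag{1.1}
$$

in $\mathbb D_R=\{x\in\mathbb R^2:|x|<R\}$, $0<R\le\infty$, with $\psi=0$ on the boundary when $R<\infty$. It describes a planar Bose–Einstein condensate. Throughout, $V$ is $C^1$ (up to $r=R$ if $R<\infty$), $V(0)=0$ and $V'\ge0$. If $R=\infty$, we also assume that $V\to\infty$ and that $V'$ grows at most polynomially. The main examples are the *power traps* $V=r^s$, $s>1$, in the plane, and the *disc* $V=0$, $R=1$, which models a box trap [NSH].

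We first recall the standard setting. The energy space is $\Sigma=\{\psi\in H^1_0(\mathbb D_R):V^{1/2}\psi\in L^2\}$. The energy, mass and angular momentum are

$$
E=\int|\nabla\psi|^2+V|\psi|^2+\tfrac12|\psi|^4,\qquad N=\int|\psi|^2,\qquad J=\int\bar\psi\,(-i\partial_\theta\psi).
$$

Let $h_m=-\partial_r^2-r^{-1}\partial_r+m^2r^{-2}+V$, and let $e_m$ be its lowest eigenvalue. For each $\mu>e_1$ there is a unique positive finite energy solution of

$$
h_1f+f^3=\mu f \tag{1.2}
$$

(see [Se, BO]). With $\phi=f(r)e^{i\theta}$, the solution $e^{-i\mu t}\phi$ of (1.1) is the *singly quantized vortex* with chemical potential $\mu$.

Substituting $\psi=e^{-i\mu t}(\phi+u)$ and keeping the linear terms gives

$$
i\partial_tu=(-\Delta+V-\mu+2f^2)u+\phi^2\bar u. \tag{1.3}
$$

We call the vortex *linearly stable* if all solutions of (1.3) satisfy

$$
\sup_{t\in\mathbb R}\ \inf_{c\in\mathbb R}\|u(t)-ic\phi\|_\Sigma\le C\|u(0)\|_\Sigma .
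$$

We call it *linearly unstable* if (1.3) has an exponentially growing normal mode.

For the Ginzburg–Landau vortex, whose modulus tends to one at the boundary or at infinity, stability comes from positivity of the second variation of the energy [Mi, dPFK, GPS]. A trapped vortex lacks this protection, since it can lower its energy by leaving the center. This produces a precession mode of negative energy, the *anomalous mode* [Fe], which may resonate with the sound waves of the condensate. Three questions arise.

(i) Is the vortex linearly stable for every $\mu$?

(ii) Is it nonlinearly stable for every $\mu$? In particular, is there always a rotating frame in which it is a local minimizer of the energy?

(iii) How does the answer depend on the trap?

Our results are the following.

1. **Orbital stability in the disc.** For every $\mu>e_1$ there is an interval of angular velocities for which the vortex in the disc is a nondegenerate local minimizer, modulo phase. Consequently it is orbitally stable in $H^1_0$ for all time, with no symmetry imposed on the perturbation (Theorem 4.1). This answers (ii) for the disc.

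2. **Linear stability in convex traps.** Call the trap *convex* if $V$ is a convex function of $r^2$, that is, if $V'(r)/r$ is nondecreasing. A hard wall is allowed. In every convex trap the vortex is linearly stable for every $\mu>e_1$ (Theorem 3.2). This answers (i) for these traps.

3. **Instability below the exponent two.** If $V=r^s$ with $1<s<2$, the vortex is linearly unstable for an open interval of $\mu$, although it is linearly stable for large $\mu$ (Theorem 5.2). Among the power traps with $s>1$, the answer to (i) is therefore positive exactly when $s\ge2$.

The proofs use no numerical computation. They rely on several known techniques. The Fourier decomposition and the use of the translation mode as a positive comparison solution come from Ginzburg–Landau theory [Mi, dPFK]. Stability is read off from an eigenvalue curve of a self-adjoint pencil, as in [KM]. In Lemma 3.1 a single change of sign is combined with two integral identities, which is the technique of Chang, Gustafson, Nakanishi and Tsai [CGNT, proof of Lemma 2.1].

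Some problems remain open. We prove nonlinear stability for all $\mu$ only in the disc, and not in the harmonic trap. We also do not treat the exponents $0<s\le1$, or ring-shaped traps.

Most earlier work concerns the harmonic trap, which is the borderline case of Theorem 3.2. There, linear stability was observed numerically by Pu, Law, Eberly and Bigelow [PLEB]. Kollár and Pego [KP] justified an Evans function method rigorously and used it to confirm stability by computation. Pelinovsky and Kevrekidis [PK] proved stability at small amplitude. Local minimality in a rotating frame is discussed in [CD]. Global minimizers at strong coupling are studied in [Se, IM], and in [CPRY] for the Dirichlet disc. The borderline role of the exponent two at weak coupling appears in [Lu], and [LN] computes instabilities of doubly quantized vortices in anharmonic traps. We know of no earlier stability proof in the disc or in an anharmonic trap that covers the whole branch, nor of an earlier proof of the instability in item 3.

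Section 2 contains the tools that apply to every trap. Sections 3, 4 and 5 treat convex traps, the disc, and traps weaker than harmonic. An estimate for large $\mu$, needed only in Section 5, is proved in the Appendix.

*Notation:* For functions of $r$, $(u,v)=\int_0^R\bar uv\,r\,dr$ and $\|u\|^2=(u,u)$, and likewise for pairs. All operators are defined through their quadratic forms and have compact resolvent. We write $A>0$ if the lowest eigenvalue of $A$ is positive, and $\sigma=\operatorname{diag}(1,-1)$.

## 2. General theory for radial traps

### 2.1 The profile

Set $H_m=h_m+f^2-\mu$. Since $H_1f=0$ and $f>0$, we have $H_1\ge0$, with kernel spanned by $f$.

We use the following standard properties. One has $f^2\le\mu$. The function $g=f/r$ is $C^2$ up to $r=0$, with $g(0)>0$ and $g'(0)=0$. If $R<\infty$, then $f'(R)<0$. If $R=\infty$, then $f$ and the eigenfunctions below decay exponentially, together with the derivatives we use. Finally, $f$ depends continuously on $\mu$ in $L^\infty$ and tends to $0$ as $\mu\downarrow e_1$. These last facts follow from $H_1+2f^2>0$, bifurcation from the simple eigenvalue $e_1$, and uniqueness.

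Define

$$
f_+=\frac fr-f'=-rg',\qquad f_-=\frac fr+f'.
$$

The monotonicity of $g$ is known [Se]. We include a proof of the strict form.

**Lemma 2.1.** *We have $f_+>0$ on $(0,R)$.*

**Proof.** By (1.2),

$$
(r^3g')'=r^3(V+f^2-\mu)g, \tag{2.1}
$$

so $g'<0$ for small $r>0$. Suppose $g'$ has a first zero $r_0\in(0,R)$. Then $V+f^2-\mu\ge0$ and $f'=g>0$ at $r_0$. To the right of $r_0$, as long as $f'>0$, we have $V+f^2-\mu>0$, hence $g'>0$, hence $f'>g(r_0)$. So $f$ increases on all of $(r_0,R)$, which is impossible. $\square$

### 2.2 A criterion for linear stability

Write $u=e^{i\theta}\sum_{k\in\mathbb Z}u_k(r)e^{ik\theta}$, and set $\mathbf u_k=(u_k,-\bar u_{-k})$ for $k\ge0$. Then (1.3) becomes

$$
i\partial_t\mathbf u_k=\sigma\mathcal H_k\mathbf u_k,\qquad
\mathcal H_k=\begin{bmatrix}H_{1+k}+f^2&-f^2\\-f^2&H_{1-k}+f^2\end{bmatrix}. \tag{2.2}
$$

Both $(\mathbf u_k,\mathcal H_k\mathbf u_k)$ and $(\mathbf u_k,\sigma\mathbf u_k)$ are conserved. On a pair with components $a,b$, the quadratic form of $\mathcal H_k$ is

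$$
(a,H_{1+k}a)+(b,H_{1-k}b)+\|f(a-b)\|^2. \tag{2.3}
$$

Since $H_m=H_1+(m^2-1)r^{-2}$, we get $\mathcal H_k>0$ for $k\ge2$. Also $(\mathbf u_0,\mathcal H_0\mathbf u_0)\ge0$, with equality only for $u_0\in i\mathbb Rf$. Only the sector $k=1$ remains.

For real $\Omega$, define

$$
\lambda(\Omega)=\text{lowest eigenvalue of }\mathcal H_1-\Omega\sigma .
$$

Replacing $a,b$ by $|a|,|b|$ does not increase (2.3). By the Perron–Frobenius argument, $\lambda(\Omega)$ is simple, and its eigenfunction has two positive components. From now on $a,b$ denote these components, normalized by $\|a\|^2+\|b\|^2=1$. They solve

$$
H_2a+f^2(a-b)=(\lambda+\Omega)a,\qquad H_0b+f^2(b-a)=(\lambda-\Omega)b. \tag{2.4}
$$

Near the origin $a=O(r^2)$ and $a',b'=O(r)$, and $b(0)>0$.

The function $\lambda$ is concave and real analytic, with $\lambda'=\|b\|^2-\|a\|^2$. Trial pairs with one vanishing component give

$$
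\lambda(\Omega)\le\min(e_2-\Omega,\ e_0+\Omega)-\mu+2\|f\|_\infty^2. \tag{2.5}
$$

**Lemma 2.2.** *If $\lambda(\Omega)>0$ for some $\Omega$, then the vortex is linearly stable.*

**Proof.** The form

$$
\tfrac12(\mathbf u_0,\mathcal H_0\mathbf u_0)+(\mathbf u_1,(\mathcal H_1-\Omega\sigma)\mathbf u_1)+\sum_{k\ge2}(\mathbf u_k,\mathcal H_k\mathbf u_k)
$$

is conserved and nonnegative, and it vanishes only on $i\mathbb R\phi$. It differs from $\frac1{2\pi}\int|\nabla u|^2+V|u|^2$ by a form which is weakly continuous on $\Sigma$. It is therefore equivalent to $\inf_c\|u-ic\phi\|_\Sigma^2$. $\square$

### 2.3 Translations, boosts, and an integral identity

Applying $r^{-1}\mp\partial_r$ to (1.2) gives

$$
H_2f_++f^2(f_+-f_-)=V'f,\qquad H_0f_-+f^2(f_--f_+)=-V'f. \tag{2.6}
$$

Multiplying (1.2) by $r$ gives

$$
H_2(rf)=2f_+,\qquad H_0(rf)=-2f_-. \tag{2.7}
$$

For $\tau\in\mathbb R$, put $\alpha_\tau=f_++\tau rf$ and $\beta_\tau=f_-+\tau rf$. Then, pointwise,

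$$
(\mathcal H_1-2\tau\sigma)\begin{bmatrix}\alpha_\tau\\ \beta_\tau\end{bmatrix}
=(V'-2\tau^2r)f\begin{bmatrix}1\\-1\end{bmatrix}. \tag{2.8}
$$

By Lemma 2.1, $\alpha_\tau>0$ when $\tau\ge0$. The function $\beta_\tau$ may change sign, so we choose $\tau$ to make it drop out of the next identity.

**Lemma 2.3.** *Let $\tau=(\Omega-\lambda(\Omega))/2$. Then*

$$
2\lambda\,(a,\alpha_\tau)=\int_0^R\Big(\frac{V'}r-2\tau^2\Big)(a-b)f\,r^2dr+\Gamma, \tag{2.9}
$$

*where $\Gamma=Rf'(R)(a'-b')(R)$ if $R<\infty$, and $\Gamma=0$ if $R=\infty$.*

**Proof.** By (2.4), the operator $\mathcal H_1-2\tau\sigma$ maps the eigenfunction to the pair with components $2\lambda a$ and $0$. Pair this with $\alpha_\tau,\beta_\tau$, integrate by parts, and use (2.8). There is no contribution from the origin. At a wall, $\alpha_\tau(R)=-f'(R)$ and $\beta_\tau(R)=f'(R)$, which produces $\Gamma$. $\square$

### 2.4 An oscillation lemma

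Let $K=H_1+r^{-2}+2f^2$. Subtracting the two equations (2.4), we find

$$
(K-\lambda)(b-a)=\Big(\frac2{r^2}-\Omega\Big)(a+b). \tag{2.10}
$$

**Lemma 2.4.** *Suppose $\Omega\ge0$ and $\lambda(\Omega)\le0$. Then exactly one of the following holds.*

(a) *$b\ge a$ on $(0,R)$.*

(b) *For some $r_1\in(0,R)$ we have $b\ge a$ on $(0,r_1)$ and $b\le a$ on $(r_1,R)$, and $b<a$ somewhere.*

*In case (b), $\Omega>0$, and $\Gamma>0$ if $R<\infty$. In both cases $b-a$ vanishes identically on no interval.*

**Proof.** The last statement is clear from (2.10). Near the origin $b>a$. Let $I$ be any other component of $\{b\ne a\}$. Testing (2.10) with $(b-a)\mathbf 1_I$ and using $K-\lambda>0$, we get

$$
\int_I\Big(\frac2{r^2}-\Omega\Big)(a+b)(b-a)\,r\,dr>0.
$$

Thus a component on which $b<a$ contains a point with $\Omega r^2>2$, and a component on which $b>a$ contains a point with $\Omega r^2<2$. No component of the second kind can lie to the right of one of the first kind. This proves the alternative, and shows that $\Omega>0$ in case (b).

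If (b) holds and $R<\infty$, then $a-b\ge0$ and $(K-\lambda)(a-b)>0$ near $R$. Hopf's lemma gives $(a'-b')(R)<0$, so $\Gamma>0$. $\square$

## 3. Convex traps

We select $\Omega$ by means of the continuous function

$$
X(\Omega)=\int_0^R(a-b)f\,r^2dr,
$$

which measures how far the eigenfunction displaces the center of mass. A trap is called *harmonic* if $R=\infty$ and $V=\omega^2r^2$ for some $\omega>0$.

**Lemma 3.1.**

(a) *If $\lambda(0)\le0$, then $X(0)<0$.*

(b) *$X(\Omega)>0$ for all large $\Omega$.*

(c) *If the trap is convex and not harmonic, $\Omega\ge0$ and $\lambda(\Omega)\le0$, then $X(\Omega)\ne0$.*

**Proof.** Part (a) follows from Lemma 2.4.

For (b), let $\mathbf u$ be the normalized eigenfunction. Then $\lambda+\Omega=(\mathbf u,\mathcal H_1\mathbf u)+2\Omega\|b\|^2$, and this is bounded above by (2.5). Hence $\|b\|\to0$ as $\Omega\to\infty$, while $a$ remains in a compact subset of $L^2$. Every limit of $a$ is nonnegative with norm one, so $\liminf X>0$.

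For (c), suppose $X(\Omega)=0$. Then case (b) of Lemma 2.4 holds. Since $X=0$, the constant $2\tau^2$ in (2.9) can be replaced by any other constant. Therefore

$$
2\lambda\,(a,\alpha_\tau)=\int_0^R\Big(\frac{V'(r)}r-\frac{V'(r_1)}{r_1}\Big)(a-b)f\,r^2dr+\Gamma .
$$

The integrand is nonnegative by convexity. If $R<\infty$, then $\Gamma>0$. If $R=\infty$, then $V'/r$ is not constant, so the integral is positive. But $\tau\ge0$, so $\alpha_\tau>0$ and the left side is nonpositive. This is a contradiction. $\square$

**Theorem 3.2.** *In a convex trap, for every $\mu>e_1$, there is $\Omega\ge0$ with $\lambda(\Omega)>0$. In particular the vortex is linearly stable.*

**Proof.** Suppose $\lambda\le0$ on $[0,\infty)$. By Lemma 3.1(a) and (b), $X$ has a zero there. By part (c), the trap must be harmonic, $V=\omega^2r^2$.

In that case (2.9) reads $\lambda\,(a,\alpha_\tau)=(\omega^2-\tau^2)X$. At $\Omega=0$ this gives $\tau\le\omega$. Since $\tau\ge\Omega/2$, there is $\Omega\ge0$ at which $\tau=\omega$. There $\lambda=0$, and hence $\Omega=2\omega$. By (2.8) and simplicity, the eigenfunction is proportional to the pair $\alpha_\omega,\beta_\omega$, which is the familiar dipole (Kohn) mode. But

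$$
\|\beta_\omega\|^2-\|\alpha_\omega\|^2=2\int_0^\infty(f^2)'(1+\omega r^2)\,dr=-4\omega\|f\|^2 .
$$

So $\lambda'(2\omega)<0$, and $\lambda$ is positive just to the left of $2\omega$. This is again a contradiction. Linear stability follows from Lemma 2.2. $\square$

## 4. The disc

In this section $V=0$ and $R=1$. Other radii follow by scaling.

The form used in Lemma 2.2 shifts only the sector $k=1$, and it is conserved only by the linearized flow. For the nonlinear flow we use

$$
\mathcal S_\Omega=E-\mu N-\Omega(J-N),
$$

whose second variation involves $\mathcal H_k-k\Omega\sigma$ for every $k$. So $\Omega$ has to exceed the frequency of the anomalous mode without making any higher sector indefinite.

We recall that for every $\psi(0)\in H^1_0$, equation (1.1) has a unique global solution in $C(\mathbb R;H^1_0)$, and that it conserves $E$ and $N$ [Ca, Section 3.6]. Let

$$
\operatorname{dist}(\psi)=\inf_{\gamma\in\mathbb R}\|\psi-e^{i\gamma}\phi\|_{H^1}.
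$$

**Theorem 4.1.** *Let $\mu>e_1$ be arbitrary.*

(a) *There is a nonempty open interval of $\Omega>0$ for which $\mathcal H_k-k\Omega\sigma>0$ for all $k\ge1$. For each such $\Omega$ there is $c>0$ with*

$$
\mathcal S_\Omega(\psi)-\mathcal S_\Omega(\phi)\ge c\operatorname{dist}(\psi)^2
$$

*whenever $\operatorname{dist}(\psi)$ is sufficiently small.*

(b) *There are $\delta,C>0$ such that every solution with $\operatorname{dist}(\psi(0))<\delta$ satisfies*

$$
\sup_{t\in\mathbb R}\operatorname{dist}(\psi(t))\le C\operatorname{dist}(\psi(0)).
$$

By Theorem 3.2 we may define

$$
\Omega_0=\inf\{\Omega\ge0:\lambda(\Omega)>0\}.
$$

The main step is the following comparison of frequencies.

**Proposition 4.2.** *For every $k\ge2$ we have $H_{1+k}-k\Omega_0>0$.*

Since $H_{1+k}\ge k(k+2)$ in the unit disc, the proposition is immediate when $\Omega_0\le3$. In Sections 4.1–4.4 we therefore assume $\Omega_0>3$. We write $\Omega=\Omega_0$, so that $\lambda(\Omega)=0$.

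### 4.1 The anomalous mode

**Lemma 4.3.** *We have $b\ge a$ on $(0,1)$, and $\Omega<\mu$.*

**Proof.** Since $\lambda\le0$ on $[0,\Omega]$, Lemma 3.1(a) and (c) give $X(\Omega)<0$. By (2.9), $\Gamma=\frac12\Omega^2X(\Omega)<0$. This excludes case (b) of Lemma 2.4, so $b\ge a$.

Now (2.4) gives $(b,(H_0+\Omega)b)\le0$. As $H_0+\mu>0$, it follows that $\Omega<\mu$. $\square$

We pass to the variable $\xi=r^2$. *Until the end of Section 4.4, primes denote derivatives in $\xi$.* Set

$$
\rho=f^2,\qquad G=g^2=\rho/\xi,\qquad q=-G'/G,\qquad y=\xi q .
$$

Then $f_+=gy$ and $f_-=g(2-y)$. In particular $y>0$ on $(0,1)$, and $y\to\infty$ as $\xi\to1$.

We write the eigenfunction in two ways,

$$
a=fA=\xi gU,\qquad b=fB=gW,
$$

and put $d=W-\xi U$. By Lemma 4.3, $d\ge0$ and $B\ge A$.

The functions $\phi$, $ae^{2i\theta}$ and $b$ are smooth on the closed disc, and $f,a,b$ have simple zeros at the wall. Hence $U$ and $W$ are smooth in $\xi\in[0,1]$ and positive on $(0,1]$. Equations (2.4) become

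$$
\begin{aligned}
4(\xi\rho A')'&=\rho\,\big[(3/\xi-\Omega)A-\rho(B-A)\big],\\
4(\xi\rho B')'&=\rho\,\big[(\Omega-1/\xi)B+\rho(B-A)\big].
\end{aligned} \tag{4.1}
$$

Integrating from the wall, where $\rho$ has a double zero, we obtain

$$
A'(1)=0,\qquad A'\ge0\ \text{ on }[3/\Omega,1),\qquad B'\le0\ \text{ on }[1/\Omega,1). \tag{4.2}
$$

### 4.2 Three inequalities for the profile

In the new variables, (2.1) reads

$$
2\xi q'=\mu-\rho+\xi q^2-4q,\qquad\text{or equivalently}\qquad 2\xi y'=y^2-2y+\xi(\mu-\rho). \tag{4.3}
$$

Also $\xi\rho'=(1-y)\rho$. Differentiating (4.3), we find

$$
2\xi q''+(6-2y)q'=q^2-(1-y)G, \tag{4.4}
$$

and, after eliminating $\rho$,

$$
2\xi^2y''=y(y-2)^2+\mu\xi(y-1). \tag{4.5}
$$

**Lemma 4.4.**

(a) *$y'>0$ on $[0,1)$. In particular $y=1$ at exactly one point $\xi_0$.*

(b) *$6q'+G\ge0$ on $[0,1)$.*

(c) *$q\ge1/(4\xi_0)$ on $[\xi_0,1)$.*

**Proof.** (a) We have $y'(0)=\mu/4$. Suppose $y'$ has a first zero $\xi_1$. Then $y''(\xi_1)\le0$, so $y(\xi_1)<1$ by (4.5). For $0<y<1$ we can write

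$$
2\xi^2y''=(1-y)\big(\Psi(y)-\mu\xi\big),\qquad \Psi(y)=\frac{y(2-y)^2}{1-y},
$$

and $\Psi$ is increasing on $(0,1)$. The function $\Psi(y)-\mu\xi$ is nonpositive at $\xi_1$, and its derivative is negative wherever $y'\le0$. Hence $y''<0$ and $y'<0$ on all of $(\xi_1,1)$. This contradicts $y\to\infty$.

(b) By (4.4),

$$
\big(\xi^3G\,(6q'+G)\big)'=\xi^2G\,(3q^2+yG)\ge0 .
$$

Integrate from $0$.

(c) On $(0,\xi_0]$, equation (4.3) gives $2\xi y'+y\le\mu\xi$, and so $y\le\mu\xi/3$. Thus $\mu\xi_0\ge3$. For $\xi\ge\xi_0$ put $\eta=y-1\ge0$. By (4.5),

$$
2\xi^2y''\ge1+2\eta-\eta^2+\eta^3\ge1.
$$

Integrate twice from $\xi_0$ and use (a). With $z=\xi/\xi_0$, this gives $y\ge1+\frac12(z-1-\log z)\ge z/4$. $\square$

### 4.3 A monotonicity property of the anomalous mode

We first bound $W'$ from above in three regions.

**Lemma 4.5.**

(a) *If $\xi\ge1/\Omega$, then $W'\le W/(2\xi)$.*

(b) *If $\xi\ge\xi_0\ge1/(2\Omega)$, then $W'\le2W/(3\xi)$.*

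(c) *If $0\le\xi\le\min(\xi_0,1/\Omega)$ and $U'(\xi)\ge0$, then $W'\le\Omega W/(2-y+\Omega\xi)$.*

**Proof.** Let $n=2\xi B'/B=2\xi W'/W-1$. Part (a) says that $n\le0$ for $\xi\ge1/\Omega$, which is contained in (4.2).

For (b) we must show $n\le1/3$, and by (a) we may assume $\xi_0\le\xi\le1/\Omega$. By (4.1),

$$
2\xi n'\ge-n^2+2(y-1)n+\Omega\xi-1 .
$$

Wherever $0\le n\le1/3$ in this interval, the right side is at least $-\frac19-\frac12$. Integrating backward from $1/\Omega$, where $n\le0$, gives $n\le\frac{11}{36}\log2<\frac13$.

For (c) we compare with $\alpha=\alpha_\Omega=g(y+\Omega\xi)$ and $\beta=\beta_\Omega=g(2-y+\Omega\xi)$. By (2.6) and (2.7),

$$
(\mathcal H_1-\Omega\sigma)\begin{bmatrix}\alpha\\ \beta\end{bmatrix}
=\Omega g\begin{bmatrix}y-\Omega\xi\\ y-2+\Omega\xi\end{bmatrix}.
$$

The pointwise scalar product of this vector with the eigenfunction equals

$$
-\Omega g\,\big[(b-a)(2-y-\Omega\xi)+2(1-y)a\big].
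$$

It is nonpositive for $\xi\le\min(\xi_0,1/\Omega)$. Green's formula on $(0,\xi)$ then gives $\alpha a'-a\alpha'+\beta b'-b\beta'\le0$ in this range, including $\xi=0$ by continuity. After division by $G$, this reads

$$
\xi(y+\Omega\xi)U'+yU+y'd+(2-y+\Omega\xi)W'\le\Omega W .
$$

If $U'\ge0$, the first three terms are nonnegative, and (c) follows. $\square$

**Lemma 4.6.** *We have $U'\le0$ at every point of $(0,1)$ where $2q<\Omega$.*

**Proof.** By (2.7), the equation for $a$ is

$$
4\xi U''+4(3-y)U'=(2q-\Omega)U-Gd. \tag{4.6}
$$

Differentiating it and using (4.3), we get

$$
4\xi U'''+4(4-y)U''=(2y'+\xi q^2+\mu-\Omega)U'+(2q'+G)U+G(qd-W'). \tag{4.7}
$$

The coefficient of $U'$ is positive by Lemmas 4.3 and 4.4(a).

Suppose $U'(\bar\xi)>0$ and $2q(\bar\xi)<\Omega$. We choose a point $\zeta$ as follows.

- If $\bar\xi\le\xi_0$, let $\zeta$ maximize $U'$ on $[0,\bar\xi]$. By (4.6), $U''(\bar\xi)<0$, so $\zeta<\bar\xi$.
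- If $\bar\xi>\xi_0$, let $\zeta$ maximize $U'$ on $[0,1]$. By (4.2), $U'(1)=-U(1)/2<0$, so $\zeta<1$. In this case Lemma 4.4(c) also gives $\xi_0>1/(2\Omega)$.

In both cases $U'(\zeta)>0$. If $\zeta>0$, then $U''(\zeta)=0$ and $U'''(\zeta)\le0$. If $\zeta=0$, then $U''(0)\le0$. So the left side of (4.7) is nonpositive at $\zeta$. Since $2q'+G\ge\frac23G$ and $W=\xi U+d$, it follows that

$$
W'>\tfrac23U+qd\ge\min\Big(\frac2{3\zeta},\,q\Big)W\qquad\text{at }\zeta, \tag{4.8}
$$

where the minimum is $q$ if $\zeta=0$. We show that (4.8) is impossible. Note that if $\zeta\le\xi_0$, then (4.6) gives $q(\zeta)>\Omega/2$.

Case 1: $\zeta\le\xi_0$ and $\zeta\le1/\Omega$. At $\zeta$ we have

$$
2-y+\Omega\zeta\ge2\Omega\zeta,\qquad q\,(2-y+\Omega\zeta)\ge\tfrac12\Omega(2-y)+\Omega y\ge\Omega .
$$

So Lemma 4.5(c) gives $W'\le\min(\frac1{2\zeta},q)W$.

Case 2: $1/\Omega<\zeta\le\xi_0$. Lemma 4.5(a) gives $W'\le W/(2\zeta)$, and $1/(2\zeta)<\Omega/2<q$.

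Case 3: $\zeta>\xi_0$. This occurs only for the second choice of $\zeta$, so $\xi_0>1/(2\Omega)$. Lemma 4.5(b) gives $W'\le2W/(3\zeta)$, and $2/(3\zeta)<q$ because $y>1$.

Each case contradicts (4.8). $\square$

### 4.4 From the first sector to all the others

**Proof of Proposition 4.2.** Let $p=2\xi A'/A=1+2\xi U'/U$. By (4.1) and $B\ge A$,

$$
2\xi p'+p^2+2(1-y)p\le3-\Omega\xi. \tag{4.9}
$$

We claim that the truncation $\hat p=\min(1,\max(p,0))$ satisfies (4.9) almost everywhere.

- Where $p>1$, Lemma 4.6 gives $2y\ge\Omega\xi$. This is (4.9) for the constant $1$.
- Where $p<0$, (4.2) gives $\Omega\xi<3$. This is (4.9) for the constant $0$.
- Elsewhere $\hat p=p$, and $\hat p'=p'$ almost everywhere.

Let $u=fZ$ with real $Z\in C_c^\infty(0,1)$. Completing the square and integrating by parts,

$$
\begin{aligned}
(u,(H_{1+k}-k\Omega)u)
&=\int_0^1\Big[(2\xi Z')^2+k(k+2-\Omega\xi)Z^2\Big]\frac{\rho\,d\xi}{2\xi}\\
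&=\int_0^1\Big[(2\xi Z'-k\hat pZ)^2+k\big(k+2-\Omega\xi-2\xi\hat p'-2(1-y)\hat p-k\hat p^2\big)Z^2\Big]\frac{\rho\,d\xi}{2\xi}\\
&\ge k(k-1)\int_0^1(1-\hat p^2)\frac{u^2}{r^2}\,r\,dr .
\end{aligned}
$$

By density this holds for the positive ground state of $H_{1+k}$. Since $0\le\hat p\le1$ and $\hat p(1)=0$, the last expression is then positive for $k\ge2$. $\square$

### 4.5 Orbital stability

**Proof of Theorem 4.1.** (a) By concavity, $\lambda>0$ on some interval $(\Omega_0,\Omega_0+\delta_0)$. By Proposition 4.2 we may decrease $\delta_0$ so that $H_{1+k}-k\Omega>0$ there for all $k\ge2$. Only finitely many $k$ impose a restriction, because $H_{1+k}\ge k(k+2)$. Also $H_{1-k}+k\Omega>0$ for $k\ge2$. By (2.3), $\mathcal H_k-k\Omega\sigma>0$ for all $k\ge1$.

The vortex is a critical point of $\mathcal S_\Omega$. For small $u\in H_0^1$,

$$
\mathcal S_\Omega(\phi+u)-\mathcal S_\Omega(\phi)
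=\pi(\mathbf u_0,\mathcal H_0\mathbf u_0)+2\pi\sum_{k\ge1}(\mathbf u_k,(\mathcal H_k-k\Omega\sigma)\mathbf u_k)+O(\|u\|_{H^1}^3).
$$

The quadratic part is nonnegative and vanishes only on $i\mathbb R\phi$. It differs from $\int|\nabla u|^2$ by a weakly continuous form. So it is coercive on the real $H^1$-orthogonal complement of $i\phi$. If $\gamma$ attains $\operatorname{dist}(\psi)$, then $u=e^{-i\gamma}\psi-\phi$ lies in this complement. Hence

$$
c\operatorname{dist}(\psi)^2\le\mathcal S_\Omega(\psi)-\mathcal S_\Omega(\phi)\le C\operatorname{dist}(\psi)^2 \tag{4.10}
$$

when $\operatorname{dist}(\psi)$ is small.

(b) We check that $J$ is conserved by $H^1_0$ solutions. Let $P_n$ be the projection onto angular frequencies of modulus at most $n$. It commutes with $\Delta$, so

$$
\frac d{dt}J(P_n\psi)=2\operatorname{Re}\int|\psi|^2\psi\,\overline{\partial_\theta P_n\psi}.
$$

As $n\to\infty$, the right side converges boundedly to $\frac12\int\partial_\theta|\psi|^4=0$. Thus $\mathcal S_\Omega$ is conserved. Statement (b) follows from (4.10) and continuity in time. $\square$

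**Remark 4.7.** Rotations leave the orbit $\{e^{i\gamma}\phi\}$ invariant. Hence Theorem 4.1(b) also holds for the equation written in a frame rotating at any angular velocity.

## 5. Traps weaker than harmonic

In this section $R=\infty$ and $V=r^s$ with $1<s<2$. We make the dependence on $\mu$ explicit and set

$$
\Lambda(\mu)=\max_{\Omega\in\mathbb R}\lambda(\Omega;\mu).
$$

The maximum exists by (2.5). It is continuous in $\mu$, because $f$ is continuous in $L^\infty$. We show that $\Lambda$ changes sign, and that this forces an instability.

The next lemma is a level ordering inequality of a type known in potential models [GM]. It follows quickly from Lemma 2.3.

**Lemma 5.1.** *We have $e_0+e_2<2e_1$. Consequently $\Lambda(\mu)<0$ for $\mu$ close to $e_1$.*

**Proof.** Let $\chi_m>0$ be the ground state of $h_m$. The Wronskian $r(\chi_2'\chi_0-\chi_2\chi_0')$ vanishes at $0$ and at $\infty$. Its derivative $r(4r^{-2}-e_2+e_0)\chi_0\chi_2$ is first positive and then negative. So the Wronskian is positive, and $\chi_2/\chi_0$ is strictly increasing.

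The proofs of Lemmas 2.1 and 2.3 remain valid when all coefficients $f^2$ are deleted and we take

$$
f=\chi_1,\quad \mu=e_1,\quad a=c\chi_2,\quad b=\chi_0,\quad
\lambda=\frac{e_0+e_2}2-e_1,\quad \Omega=\frac{e_2-e_0}2,
$$

with any $c>0$. Here $\tau=(e_1-e_0)/2>0$.

The function $V'/r=sr^{s-2}$ decreases strictly from $\infty$ to $0$, so it equals $2\tau^2$ at one point $r_1$. Choose $c$ so that $a(r_1)=b(r_1)$. The integrand in (2.9) is then negative for $r\ne r_1$, and hence $\lambda<0$. This is the first claim.

By (2.5), $\Lambda(\mu)\le\frac12(e_0+e_2)-\mu+2\|f\|_\infty^2$. The second claim follows. $\square$

**Theorem 5.2.** *Let $V=r^s$ with $1<s<2$. The vortex is linearly stable for all sufficiently large $\mu$. There is a nonempty open interval of $\mu$ for which it is linearly unstable.*

**Proof.** Proposition A.1 in the Appendix gives $\Lambda(\mu)>0$ for large $\mu$. With Lemma 2.2, this proves the first statement.

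By Lemma 5.1 and Proposition A.1, the number $\mu_*=\sup\{\mu:\Lambda(\mu)<0\}$ lies in $(e_1,\infty)$, and $\Lambda(\mu_*)=0$. Choose a real $\Omega_*$ with $\lambda(\Omega_*;\mu_*)=0$, and a sequence $\mu_j\to\mu_*$ with $\Lambda(\mu_j)<0$.

The eigenvalue $\lambda(\Omega_*;\mu_*)$ is simple and isolated. By analytic perturbation theory, for $\mu$ near $\mu_*$ the function $\lambda(\cdot\,;\mu)$ extends holomorphically to a fixed complex disc around $\Omega_*$, as an eigenvalue of $\mathcal H_1-\Omega\sigma$. On this disc $\lambda(\cdot\,;\mu_j)\to\lambda(\cdot\,;\mu_*)$ uniformly. The limit is not identically zero, since it is real analytic on $\mathbb R$ and tends to $-\infty$.

By Hurwitz's theorem, $\lambda(\cdot\,;\mu_j)$ has a zero $\Omega_j$ in the disc for large $j$. This zero is not real, because $\Lambda(\mu_j)<0$. So $\Omega_j$ and $\bar\Omega_j$ are nonreal eigenvalues of $\sigma\mathcal H_1$, and one of them gives an exponentially growing solution of (2.2). These eigenvalues are isolated, so they persist for $\mu$ near $\mu_j$. $\square$

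Combining Theorems 3.2 and 5.2 gives the classification stated in the introduction.

**Corollary 5.3.** *In the power trap $V=r^s$, $s>1$, the vortex is linearly stable for every $\mu>e_1$ if and only if $s\ge2$.*

## Appendix: Large chemical potential

**Proposition A.1.** *If $V=r^s$ with $1<s<2$, then $\Lambda(\mu)>0$ for all sufficiently large $\mu$.*

Rescaling does not change the sign of $\Lambda$. So we may take the chemical potential equal to $1$ and $V=(\varepsilon r)^s$, where $\varepsilon=\mu^{-1/2-1/s}\to0$. Then $0<f\le1$. Fix $\gamma$ with $1<\gamma<2s/(s+1)$, and put

$$
\tau=\varepsilon^\gamma,\qquad L=2\tau^{-1/2},\qquad \ell=\varepsilon^{-1/3},\qquad r_e=\varepsilon^{-1}-16\ell .
$$

As $\varepsilon\to0$,

$$
\ell\ll L\ll\varepsilon^{-1},\qquad \varepsilon^s+V(L)^2\ll\tau\ll V(L). \tag{A.1}
$$

We prove that $\lambda(2\tau)>0$. All constants below are independent of small $\varepsilon$.

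**Step I. Lower bounds for $f$.** For $r\ge2d>0$,

$$
f(r)^2\ge1-V(r+d)-7d^{-2}. \tag{A.2}
$$

To see this, take a disc of radius $d$ centered at a point of modulus $r$. Let $\varphi$ be its first Dirichlet eigenfunction, with maximum $1$ at the center. Its eigenvalue is less than $6d^{-2}$. At a maximum point of $\varphi/f$ we have $\Delta\varphi/\varphi\le\Delta f/f$. By (1.2), $f^2$ is at least the right side of (A.2) at that point. The value of $f$ at the center is no smaller, since $\varphi\le1$.

Taking $d=8$ and $d=\ell$ gives

$$
f^2\ge\tfrac34\ \text{ on }\big[16,\tfrac1{8\varepsilon}\big],\qquad
f^2\ge\tfrac12(1-\varepsilon r)\ \text{ on }[L,r_e]. \tag{A.3}
$$

**Step II. The profile for $r\le L$.** Differentiating (1.2) gives

$$
Kf'=(2r^{-3}-V')f. \tag{A.4}
$$

On $[16,\frac1{8\varepsilon}]$ the potential of $K$ is at least $5/4$. There the function

$$
\zeta=r^{-3}+V'+e^{16-r}+e^{r-1/(8\varepsilon)}
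$$

satisfies $K\zeta\ge\frac3{16}\zeta$. By interior estimates, $f'$ is uniformly bounded at the endpoints. The maximum principle gives $|f'|\le C\zeta$. With interior estimates for (A.4), this yields

$$
|f'|+|f''|\le C(r^{-3}+V')\qquad\text{on }[17,L]. \tag{A.5}
$$

On bounded intervals, compactness and (A.2) show that $f$ converges in $C^1$, along subsequences, to a nonnegative solution of

$$
-F''-F'/r+F/r^2=(1-F^2)F,\qquad F(0)=0,\quad F(\infty)=1.
$$

This solution is unique and satisfies $F<1$ and $F'>0$ on $[0,\infty)$ [CEQ, HH].

Write $\alpha=\alpha_\tau$ and $\beta=\beta_\tau$. We use this convergence together with (2.1) for bounded $r$, and (A.3), (A.5) for large $r$. The result is

$$
f\asymp\frac r{1+r},\qquad \alpha\asymp\frac{r^2}{(1+r)^3},\qquad \beta\asymp\frac1{1+r}\qquad\text{on }(0,L]. \tag{A.6}
$$

At $r=L$ we have $\tau L^2=4$, and $|f'|+|f''|=o(L^{-2})$ by (A.1) and (A.5). Hence

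$$
L\frac{\alpha'}\alpha\to\frac35,\qquad L\frac{\beta'}\beta\to\frac35,\qquad L\frac{f'}f\to0\qquad\text{at }r=L. \tag{A.7}
$$

**Step III. The profile near the edge.** We claim that $f'\le0$ for $r\ge1/(2\varepsilon)$. Test (A.4) on a component of $\{f'>0\}$, as in Lemma 2.4. This shows that every such component contains a point with $2r^{-3}>V'$, and hence a point below $1/(8\varepsilon)$. If a component extended beyond $1/(2\varepsilon)$, then at its right endpoint $f''\le0$, and so

$$
\tfrac34\le f^2\le1-V\le1-2^{-s}<\tfrac34 .
$$

This proves the claim.

For $r\ge\varepsilon^{-1}+\ell$ it follows that $f''\ge\ell^{-2}f$. Multiplying by $f'$ and integrating to infinity gives $f'\le-f/\ell$. Therefore the weight $m=rf^2$ satisfies $\int_r^\infty m\le C\ell\,m(r)$ for $r\ge r_e$. Integration by parts gives, for $Z$ with bounded support,

$$
\int_{r_e}^\infty Z^2m\,dr\le C\ell\,m(r_e)Z(r_e)^2+C\ell^2\int_{r_e}^\infty Z'^2m\,dr. \tag{A.8}
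$$

**Step IV. Splitting the quadratic form.** Let $a,b$ now be the components of the eigenfunction at $\Omega=2\tau$, multiplied by a smooth cutoff at a very large radius. Write

$$
a=\alpha v,\quad b=\beta w\quad(r\le L),\qquad\qquad a=f(S-T),\quad b=f(S+T)\quad(r\ge L).
$$

Integrate by parts, using (2.8) on $(0,L)$ and (1.2) on $(L,\infty)$. The quadratic form of $\mathcal H_1-2\tau\sigma$ becomes $I_1+I_2+I_3$, where

$$
\begin{aligned}
I_1&=\int_0^L\big[\alpha^2v'^2+\beta^2w'^2+f^2\alpha\beta(v-w)^2\big]r\,dr
+L\Big[\Big(\frac{\alpha'}\alpha-\frac{f'}f\Big)a^2+\Big(\frac{\beta'}\beta-\frac{f'}f\Big)b^2\Big]_{r=L},\\
I_2&=\int_0^L(V'-2\tau^2r)f\,(\alpha v^2-\beta w^2)\,r\,dr,\\
I_3&=2\int_L^\infty\Big[S'^2+T'^2+\frac{S^2+T^2}{r^2}+2f^2T^2+4\Big(\tau-\frac1{r^2}\Big)ST\Big]m\,dr .
\end{aligned}
$$

By (A.6) and (A.7), the boundary term in $I_1$ is at least $c\tau(v(L)^2+w(L)^2)$. In particular $I_1>0$.

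**Step V. The inner error.** By the Cauchy–Schwarz inequality and (A.6),

$$
v^2+w^2\le C\tau^{-1}I_1\ \text{ on }[1,L],\qquad
rf(\alpha v^2+\beta w^2)\le C\tau^{-1}I_1\ \text{ on }(0,1].
$$

Since $\tau\ll V(L)$ and $V'/r$ decreases, we have $0\le V'-2\tau^2r\le V'$ on $(0,L]$. So the interval $(0,1)$ contributes at most $C\varepsilon^s\tau^{-1}I_1$ to $|I_2|$.

On $[1,L]$, write $\alpha v^2-\beta w^2=\alpha(v-w)(v+w)-2f'w^2$. The first term contributes at most

$$
C\tau^{-1/2}I_1\Big(\int_1^LV'^2\,r\,dr\Big)^{1/2}\le C\tau^{-1/2}V(L)\,I_1 .
$$

By (A.5) and $s<2$, the second contributes at most

$$
C\tau^{-1}I_1\int_1^LV'\,(r^{-2}+V)\,dr\le C\tau^{-1}\big(\varepsilon^s+V(L)^2\big)I_1 .
$$

By (A.1), $|I_2|\le\frac12I_1$ for small $\varepsilon$.

**Step VI. The outer region.** Let

$$
\mathcal E=\int_L^\infty\big(S'^2+T'^2+r^{-2}S^2+f^2T^2\big)m\,dr .
$$

By (A.3), $S^2\le C\mathcal E$ at some point of $[\frac1{4\varepsilon},\frac1{2\varepsilon}]$, and $\int_{1/(4\varepsilon)}^{r_e}dr/m\le C|\log\varepsilon|$. Hence $S^2\le C|\log\varepsilon|\,\mathcal E$ on $[\frac1{2\varepsilon},r_e]$. On $[L,\frac1{2\varepsilon}]$ we use the term $r^{-2}S^2$ in $\mathcal E$ instead. Together these give

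$$
\int_L^{r_e}|ST|\,m\,dr\le\Big(\int_L^{r_e}S^2r\,dr\Big)^{1/2}\mathcal E^{1/2}\le C\varepsilon^{-1}|\log\varepsilon|^{1/2}\mathcal E. \tag{A.9}
$$

On $[r_e-\ell,r_e]$ we have $f^2\ge\ell^{-2}$ and $m(r_e)\le Cm$. Averaging over this interval gives $m(r_e)T(r_e)^2\le C\ell\mathcal E$. Also $m(r_e)S(r_e)^2\le C\varepsilon^{-1}|\log\varepsilon|\,\mathcal E$. By (A.8),

$$
\int_{r_e}^\infty T^2m\,dr\le C\ell^2\mathcal E,\qquad
\int_{r_e}^\infty S^2m\,dr\le C\ell\varepsilon^{-1}|\log\varepsilon|\,\mathcal E .
$$

Since $\ell^3=\varepsilon^{-1}$, the final bound in (A.9) also holds for $\int_{r_e}^\infty|ST|\,m\,dr$. As $0\le\tau-r^{-2}\le\tau$ for $r\ge L$, and $\gamma>1$,

$$
I_3\ge\big(2-C\varepsilon^{\gamma-1}|\log\varepsilon|^{1/2}\big)\mathcal E\ge0
$$

for small $\varepsilon$. The quantity $I_1$ does not depend on the cutoff. Removing the cutoff, we obtain $\lambda(2\tau)\ge\frac12I_1>0$. $\square$
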